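\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\ep}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\lex}{lex}

\title{Separating Words by Lexicographic Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chase's theorem that two distinct binary strings of length $n$ can be told apart by a deterministic finite automaton with $\wt{O}(n^{1/3})$ states. Earlier proofs count the copies of an aperiodic substring; we count the substrings that are lexicographically at least a given one. No periodicity lemma is then needed, and the only analytic input is the Taylor series of the cosine.
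\end{abstract}

\maketitle

\section{Introduction}

Let $f(n)$ be the least number such that, whenever $x,y\in\{0,1\}^n$ are distinct, some deterministic finite automaton with at most $f(n)$ states accepts $x$ and rejects $y$. Estimating $f(n)$ is the separating words problem of Goral\v{c}\'ik and Koubek \cite{gk}, who showed $f(n)=o(n)$. Robson \cite{robson} obtained $O(n^{2/5}\log^{3/5}n)$, and Chase \cite{chase} obtained $O(n^{1/3}\log^7n)$ using complex analysis. In 2026, Xu \cite{xu} and Kazana \cite{kazana} replaced the complex analysis by constructions of real polynomials, lowering the power of the logarithm to $7/3$ and $2$ respectively. A recent preprint of Bathie \cite{bathie} builds on these ideas to reach $O(n^{1/4}\log^8n)$, by a much longer argument.

This paper gives a simpler proof of Chase's theorem, with Xu's power of the logarithm.

\begin{theorem}\label{main}
Let $n\ge2$ and let $x,y\in\{0,1\}^n$ be distinct. Then some deterministic finite automaton with $O(n^{1/3}\log^{7/3}n)$ states accepts $x$ and rejects $y$. In particular, $f(n)=O(n^{1/3}\log^7n)$.
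\end{theorem}

Only the proof is new. It occupies Sections 4--6 and quotes no result from the literature.

\section{Definitions and Notation}

A \textit{deterministic finite automaton} (DFA) has a finite set of states, one of which is initial and some of which are accepting. It reads a string from left to right, each new state being a function of the old state and the letter read, and it \textit{accepts} the string if it finishes in an accepting state.

Logarithms are natural, implied constants are absolute, $\wt{O}$ hides powers of $\log n$, and $0^0=1$. Put $[n]=\{1,\dots,n\}$ and $[p]_0=\{0,\dots,p-1\}$. For $A\sub[n]$, the set of elements of $A$ congruent to $i$ mod $p$ is written $A_{i,p}$. Our moduli need not be prime.

Binary strings of equal length are ordered lexicographically: $u>v$ if $u$ has a $1$ in the first place where they differ. For $x\in\{0,1\}^n$ and $w\in\{0,1\}^l$, define
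$$\lex_w(x):=\{j\in[n-l+1] : x_jx_{j+1}\dots x_{j+l-1}\ge w\}.$$
We call $x_j\dots x_{j+l-1}$ the \textit{window} of $x$ at $j$.

For $A,B\sub[n]$ and integers $1\le d<k\le n$, we say that \textit{$A$ leads $B$ by $d$ at $k$} if
$$B\cap[k]\sub A \qquad\text{and}\qquad k-d\in A\setminus B.$$

\section{Earlier proofs, and motivation of our argument}

This section is informal and is not used later.

We keep the outer frame of Chase's proof, which draws on Robson \cite{robson} and Scott \cite{scott}. One marks sets of positions $A$ in $x$ and $B$ in $y$ by inspecting windows of length about $d$. If $A$ and $B$ have different $r^{\text{th}}$ moments, then $|A_{i,p}|\ne|B_{i,p}|$ for some $i$ and some $p=\wt{O}(d+r)$ exceeding the window length, and a DFA with $\wt{O}(p)$ states can detect this. The difficulty is to get $r=\wt{O}(\sqrt{n/d})$, after which one takes $d$ near $n^{1/3}$.

The papers \cite{chase,xu,kazana,bathie} all do this in the following steps; the shortest version we know is \cite[Lemmas 3 and 7]{bathie}.
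\begin{enumerate}
\item Use Robson's periodicity lemma to select a window, ending at the first difference of $x$ and $y$, that has no short period.
\item Mark its occurrences, and deduce that each of $A,B$ is well separated.
\item Discard $A\cap B$ and take the least remaining point. One nearby point of the other set may almost cancel it, and must be dealt with separately.
\item Show that the distant points cannot cancel it either, by complex analysis \cite{chase}, Chebyshev polynomials \cite{xu,bathie}, or products of kernels built from an iterated quadratic map \cite{kazana}.
\end{enumerate}

Marking the windows that are \textit{at least} $w$, rather than equal to $w$, removes steps (1)--(3). If $x$ and $y$ first differ at $k$, with $x_k=1$, then at each $j\le k$ the window of $x$ is at least the window of $y$. So $1_A-1_B$ is non-negative up to position $k$, however periodic the strings are, and there is no nearby cancellation to deal with. Choosing $w=x_{k-d}\dots x_k$ makes $A$ lead $B$ by $d$ at $k$.

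An $\wt{O}(n^{1/2})$ bound is now easy. Give position $j$ the weight $(n-j)^r$. Once $(1+d/n)^r>n$, position $k-d$ outweighs all the positions after $k$ together, so $r=\wt{O}(n/d)$ suffices. To reach $\wt{O}(\sqrt{n/d})$ we use the weight $\cosh(\lambda\sqrt{k-j})$ instead. It is positive and grows quickly to the left of $k$, while to the right of $k$ it is a cosine. Expanding it in powers of $k-j$ takes the place of step (4), and no polynomial has to be constructed.

This weight is a limit of Chebyshev polynomials, as $T_m(1+t/(2m^2))\to\cosh\sqrt t$. The square-root saving therefore has the same source as in Xu \cite{xu} and, before that, in Borwein, Erd\'elyi, and K\'os \cite{bek}. Lexicographic order has shortened arguments about periods elsewhere, for instance in \cite{cp}, but we have not seen it used for separating words.

\section{Proof of Theorem \ref{main}}

We derive Theorem \ref{main} from the following statement about sets, whose proof is in Section 5.

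\begin{theorem}\label{residue}
Let $A,B\sub[n]$, and suppose $A$ leads $B$ by $d$ at $k$. Then $|A_{i,p}|\ne|B_{i,p}|$ for some integer $p>d$ with $p=O(d+\sqrt{n/d}\,\log^2n)$ and some $i\in[p]_0$.
\end{theorem}

We need two routine lemmas. The first is the counting automaton of \cite{chase}, with a comparison in place of its test for equality.

\begin{lemma}\label{machine}
Let $l\le p$ and $q$ be positive integers, $w\in\{0,1\}^l$, $i\in[p]_0$, and $a\in[q]_0$. Some DFA with $3pq$ states accepts exactly the strings $x$ with $|\lex_w(x)_{i,p}|\equiv a\pmod q$.
\end{lemma}

\begin{proof}
The windows at positions congruent to $i$ mod $p$ are disjoint, so they can be compared with $w$ one at a time. A state consists of a clock $s\in[p]_0$, a verdict (\textit{less}, \textit{equal}, or \textit{greater}), and a counter mod $q$. Initially $s\equiv1-i\pmod p$, the counter is $0$, and the verdict is \textit{less}, so that nothing is counted before the first window. On reading a letter, do the following in order. If $s=0$, set the verdict to \textit{equal}. If $s<l$ and the verdict is \textit{equal}, replace it by the result of comparing the letter with $w_{s+1}$. If $s=l-1$ and the verdict is not \textit{less}, add $1$ to the counter. Add $1$ to $s$, mod $p$. The accepting states are those with counter $a$.
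\end{proof}

The second is the classical Gelfond--Schnirelman argument (see Nair \cite{nair}), which Kazana \cite{kazana} uses for the same purpose.

\begin{lemma}\label{nondivisor}
If $K\ge1$ and $D$ are integers with $0<|D|<4^K$, then one of $K+1,\dots,2K+1$ does not divide $D$.
\end{lemma}

\begin{proof}
Otherwise
$$|D|\int_0^1u^K(1-u)^K\,du=\sum_{j=0}^K(-1)^j\binom Kj\frac{|D|}{K+j+1}$$
is an integer. But $0<u(1-u)\le\frac14$ on $(0,1)$, so it lies strictly between $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=\lceil n^{1/3}\log^{4/3}n\rceil$, and let $k$ be least with $x_k\ne y_k$. Since accepting and rejecting states can be exchanged, we may assume $x_k=1$ and $y_k=0$. If $k\le d$, a DFA with $k+2$ states that inspects the $k^{\text{th}}$ letter suffices. So suppose $k>d$, and put
$$w=x_{k-d}\dots x_k,\qquad A=\lex_w(x),\qquad B=\lex_w(y).$$
For $j\le k$, the windows of $x$ and $y$ at $j$ either coincide or first differ at position $k$, where $x$ has the $1$. Hence $B\cap[k]\sub A$. At $j=k-d$, the window of $x$ is $w$ and that of $y$ is smaller. Thus $A$ leads $B$ by $d$ at $k$.

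As $\sqrt{n/d}\,\log^2n\le d$, Theorem \ref{residue} gives $p=O(d)$ and $i\in[p]_0$ with $p\ge d+1=|w|$ and $|A_{i,p}|\ne|B_{i,p}|$. These two counts differ by at most $n$, so by Lemma \ref{nondivisor} with $K=\lceil\log n\rceil$, they are incongruent modulo some $q=O(\log n)$. The DFA of Lemma \ref{machine} with $a\equiv|A_{i,p}|\pmod q$ accepts $x$, rejects $y$, and has $3pq=O(n^{1/3}\log^{7/3}n)$ states.
\end{proof}

\section{Proof of Theorem \ref{residue}}

As in \cite{chase}, the residue class comes from a non-zero moment. Given $A,B\sub[n]$ and $k\in[n]$, write
$$\ep_j:=1_A(j)-1_B(j),\qquad M_r:=\sum_{j=1}^n\ep_j(k-j)^r,$$
and note that $|M_r|\le n^{r+1}$ for all $r\ge0$. The next theorem is proved in Section 6.

\begin{theorem}\label{moment}
Suppose $A$ leads $B$ by $d$ at $k$, and let $m=\lceil2\sqrt{n/d}\,\log(4n)\rceil$. Then $M_r\ne0$ for some $0\le r<m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{residue}]
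With $m$ and $r$ as in Theorem \ref{moment}, we have $0<|M_r|\le n^m$. Lemma \ref{nondivisor} with $K=d+\lceil m\log n\rceil$ gives an integer $p\nmid M_r$ with
$$d<p\le2K+1=O\big(d+\sqrt{n/d}\,\log^2n\big).$$
Since
$$M_r\equiv\sum_{i=0}^{p-1}\big(|A_{i,p}|-|B_{i,p}|\big)(k-i)^r\pmod p,$$
the differences $|A_{i,p}|-|B_{i,p}|$ cannot all vanish.
\end{proof}

\section{Proof of Theorem \ref{moment}}

\begin{proof}[Proof of Theorem \ref{moment}]
Let $\lambda=\log(4n)/\sqrt d$, so that $2\lambda\sqrt n\le m$. The Taylor series of $\cosh$ and $\cos$ give
$$S:=\sum_{r=0}^\infty\frac{\lambda^{2r}M_r}{(2r)!}=\sum_{j=1}^k\ep_j\cosh\big(\lambda\sqrt{k-j}\big)+\sum_{j=k+1}^n\ep_j\cos\big(\lambda\sqrt{j-k}\big).$$
Because $A$ leads $B$, every term with $j\le k$ is non-negative, and the term with $j=k-d$ equals $\cosh(\log(4n))>2n$. The terms with $j>k$ sum to at least $-n$. Hence $S>n$.

If $M_r=0$ for all $r<m$, however, then $|M_r|\le n^{r+1}$ gives
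$$S\le n\sum_{r\ge m}\frac{(\lambda\sqrt n)^{2r}}{(2r)!}\le n\sum_{r\ge m}\frac{4^{-r}m^{2r}}{(2r)!}\le n\,4^{-m}e^m<n,$$
a contradiction.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Tightness of the method}

Lexicographic comparison shortens the proof, but the automata of Lemma \ref{machine} cannot lower the exponent $1/3$. This follows from the pigeonhole argument of \cite[Section 7]{chase}, which we repeat in order to cover composite moduli.

\begin{proposition}
Let $n$ be large and $h=\lfloor\frac12n^{1/3}\rfloor$. Some distinct $x,y\in\{0,1\}^n$ satisfy $|\lex_w(x)_{i,p}|=|\lex_w(y)_{i,p}|$ whenever $1\le|w|\le p\le h$ and $i\in[p]_0$.
\end{proposition}

\begin{proof}
Consider the strings $0^hb_10^hb_2\dots0^hb_{3h^2}0^{n-6h^3}$ in which each block $b_t$ has length $h$ and contains a single $1$. There are $h^{3h^2}$ of them. For each, list the number of $1$s in every residue class to every modulus $p\le h$. There are at most $n^{h(h+1)/2}\le h^{2h(h+1)}<h^{3h^2}$ lists, so two distinct strings $x,y$ have the same list.

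Fix $l\le p\le h$ and $i\in[p]_0$, and consider the windows of length $l$ at positions congruent to $i$ mod $p$. None contains two $1$s. In either string, the number of these windows equal to $0^s10^{l-1-s}$ is the number of $1$s at positions congruent to $i+s$, and the windows not of such a form equal $0^l$. So $x$ and $y$ have the same multiset of these windows, and the claim follows.
\end{proof}

\end{document}
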